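\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
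\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Minimax rates for the invariant density of stochastic damping Hamiltonian systems under continuous observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate in sup-norm for estimating the invariant density of a continuously observed kinetic diffusion on $\R^d\times\R^d$. The result holds in every dimension and for all H\"older indices $\beta_1,\beta_2>0$ in position and velocity, and it identifies the exact power of the logarithm. For $d\ge2$ and $\beta_2>3\beta_1$, the rate is faster by a power of the observation time than the one obtained by Dexheimer and Strauch for kernel estimators. It is attained by correcting the kernel along the free transport flow. In the other cases their polynomial rate is shown to be optimal, and their additional logarithmic factors are removed or reduced.
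\end{abstract}

\section{Introduction}

The invariant density of a continuously observed diffusion can be estimated faster than the density of an independent sample. For nondegenerate diffusions, the gain is quantified in \cite{DR,Str,AG}. We study it for \emph{stochastic damping Hamiltonian systems}, or kinetic diffusions. These are processes $Z=(X,Y)$, consisting of a position and a velocity in $\R^d$, which solve
\begin{equation}\label{eq:sde}
\begin{split}
\dd X_t&=Y_t\dd t,\\
\dd Y_t&=b(X_t,Y_t)\dd t+\sigma(X_t,Y_t)\dd W_t,\qquad b(x,y)=-(c(x,y)y+\nabla V(x)).
\end{split}
\end{equation}
Here $c$ and $\sigma$ take values in $\R^{d\times d}$, $V$ is a potential, and $W$ is a $d$-dimensional Brownian motion. Given a stationary path $(Z_t)_{0\le t\le T}$, we estimate the invariant density $\rho$ in sup-norm on a bounded set $D$. We assume that $\rho$ has H\"older smoothness $\beta_1$ in $x$ and $\beta_2$ in $y$.

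Estimation of $\rho$ from discrete data is treated in \cite{CLP,CPS}. For continuous data and $d=1$, Delattre, Gloter and Yoshida \cite{DGY} proved upper and lower bounds for the pointwise risk which agree up to a logarithm. They found that the rate depends on the ratio $\beta_2/\beta_1$, and on whether the velocity vanishes at the point of estimation. Dexheimer and Strauch \cite[Theorem 3.6]{DS} bounded the sup-norm risk of kernel estimators in every dimension, for $\beta_1>1$ and $\beta_2>2$. To our knowledge, theirs are the best bounds available for this risk. They left open the uniformity of the bounds over a class of diffusions, and the matching lower bounds, which they expected to hold \cite[Remark 3.7(c)]{DS}.

We settle the minimax problem. For all $d\ge1$ and $\beta_1,\beta_2>0$, the minimax risk is of exact order
\[
\Psi_T=\Big(\frac{(\log T)^{1+\lambda}}{T}\Big)^{1/(2+\gamma)},
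\]
with the exponents $\gamma,\lambda$ given in \eqref{eq:gamma}; see Theorems \ref{thm:upper} and \ref{thm:lower}. The answer differs from the expected one. If $d\ge2$ and $\beta_2>3\beta_1$, the polynomial rate of \cite{DS} is not optimal, a phenomenon with no counterpart for $d=1$. For instance, if $d=2$, $\beta_2>3\beta_1\ge3$ and $D$ contains a point of zero velocity, the minimax rate is
\[
\Big(\frac{(\log T)^{2+3/\beta_2}}{T}\Big)^{\beta_2/(2\beta_2+6)}.
\]
Its exponent does not involve $\beta_1$ and tends to $1/2$ as $\beta_2\to\infty$, whereas the exponent in \cite{DS} stays below $\beta_1/(2\beta_1+1)$.

The improvement comes from a new estimator. We split each fine scale of the kernel into a high-order derivative in $y$ and a term $y\cdot\nabla_xv$. The first part can be discarded at little cost in bias. By It\^o's formula, the second has small fluctuations. The splitting is a finite-difference form of the commutator identity $[\nabla_y,y\cdot\nabla_x]=\nabla_x$, which underlies the work of H\"ormander \cite{Hor} and Bouchut's transfer of regularity from velocity to position \cite{Bou}. For the lower bounds we follow \cite{DGY} in perturbing the density and recovering the drift from the stationary Fokker--Planck equation, but our perturbations are adapted to the free transport flow. Logarithmic factors in lower bounds for nondegenerate diffusions were obtained earlier by Amorino and Gloter \cite{AG}.

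Section \ref{sec:prelim} contains the assumptions, together with an explicit family of models satisfying them uniformly. Section \ref{sec:upper} presents the estimator, the bounds on its stochastic error and bias, and its rate of convergence. The lower bounds are stated in Section \ref{sec:lower}. The proofs for Sections \ref{sec:upper} and \ref{sec:lower} are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

As in \cite{DS}, we suppose that \eqref{eq:sde} has a unique non-explosive weak solution with strong Feller semigroup $(P_t)$. In particular, $Z$ is strong Markov. Put $a\coloneqq\sigma\sigma^\top$. We fix nonempty bounded open sets $D,U\subset\R^{2d}$ with $\overline D\subset U$, and a constant $R\ge1$. The first three assumptions below are those of \cite{DS}, with all constants bounded by $R$.

\begin{itemize}
\item[$(\cA_1)$] $Z$ has transition densities $p_t$ and a unique invariant probability measure $\mu$, which has a density $\rho$.
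\item[$(\cA_2)$] For $z=(x,y)$ and $z'=(x',y')$ in $U$ and $t\in(0,1]$, we have $p_t(z,z')\le p_t^G(z,z')+p^{\mathrm{rem}}_t(z,z')$, where
\[
p_t^G(z,z')\coloneqq Rt^{-2d}\exp\Big(-\frac1R\Big(\frac{|y'-y|^2}{4t}+\frac{3|x'-x-t(y+y')/2|^2}{t^3}\Big)\Big),
\]
and $p_t^{\mathrm{rem}}\ge0$ satisfies $\int p^{\mathrm{rem}}_t(z,z')\dd z'\le R\e^{-1/(Rt)}$.
\item[$(\cA_3)$] $\int\|P_t(z,\cdot)-\mu\|_{\mathrm{TV}}\,\mu(\dd z)\le R\e^{-t/R}$ for $t\ge0$.
\item[$(\cB)$] $|b|\le R$ and $\|a\|\le R$ on $U$.
\item[$(\cC)$] $a(z)\ge R^{-1}\Id$ and $\|a(z)-a(z')\|\le R|z-z'|$ for $z,z'\in U$.
\end{itemize}

Under the explicit conditions $\widetilde\cA$ of \cite{DS}, all five hold for some $R$. This follows from \cite[Lemma 2.1]{DS} and the regularity of the coefficients required there. Assumption $(\cC)$ will only be needed for very small smoothness indices.

\begin{definition}\label{def:class}
The class $\cH_U(\beta_1,\beta_2,R)$ consists of the functions $g$ with the following property in each of the $2d$ coordinate directions $\mathsf e_i$. Let $\beta=\beta_1$ for a position coordinate and $\beta=\beta_2$ for a velocity coordinate, and let $l$ be the largest integer strictly below $\beta$. Then $|\partial_i^jg|\le R$ on $U$ for $0\le j\le l$, and
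\[
|\partial_i^lg(z+t\mathsf e_i)-\partial_i^lg(z)|\le R|t|^{\beta-l}
\]
whenever the segment from $z$ to $z+t\mathsf e_i$ lies in $U$. We denote by $\Sigma=\Sigma(\beta_1,\beta_2,R)$ the class of all models \eqref{eq:sde} which satisfy $(\cA_1)$--$(\cA_3)$, $(\cB)$, $(\cC)$ and $\rho\in\cH_U(\beta_1,\beta_2,R)$.
\end{definition}

Smoothness is imposed on a neighbourhood of $\overline D$ because kernels placed near $\partial D$ reach outside $D$. The lower bounds will use only the family $\Sigma_0$ of models with
\[
\sigma=\sqrt2\,\Id,\qquad V(x)=|x|^2/2,\qquad c-\Id\in C_c^\infty(\R^{2d};\R^{d\times d}),\qquad \sup_{x,y}|(c(x,y)-\Id)y|\le1.
\]

\begin{lemma}\label{lem:uniform}
There is $R_1=R_1(d,U)$ such that every model in $\Sigma_0$ satisfies $(\cA_1)$--$(\cA_3)$, $(\cB)$ and $(\cC)$ for all $R\ge R_1$.
\end{lemma}

\begin{proof}
Conditions $(\cB)$ and $(\cC)$ are clear. Each model satisfies $\widetilde\cA$, so well-posedness, the strong Feller property and $(\cA_1)$ follow from \cite[Lemma 2.1]{DS}.

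The drift is $-(x+y)+\widetilde b$ with $|\widetilde b|\le1$. Write $|(x,y)|_t^2\coloneqq|x|^2/t^3+|y|^2/t$. By \cite[Theorem 1.1]{CMPZ}, there is $C=C(d)$ such that, for $t\in(0,1]$ and all $z,z'$,
\begin{equation}\label{eq:twosided}
C^{-1}t^{-2d}\e^{-C|z'-\vartheta_t(z)|_t^2}\le p_t(z,z')\le Ct^{-2d}\e^{-|z'-\vartheta_t(z)|_t^2/C},
\end{equation}
where $\vartheta$ is the flow of a mollification of the vector field $(y,b)$. For $z$ in a bounded set, $|\vartheta_t(z)-(x+ty,y)|_t$ is bounded uniformly over $\Sigma_0$. The form $|z'-(x+ty,y)|_t^2$ is comparable to the quadratic form in $p^G_t$. Hence $(\cA_2)$ holds with $p_t^{\mathrm{rem}}=0$.

The generator maps $\mathcal W\coloneqq1+|x|^2+|y|^2+x\cdot y$ to
\[
-\mathcal W+1+2d+\widetilde b\cdot(x+2y)\le-\mathcal W/2+C.
\]
Thus $P_1\mathcal W\le\e^{-1/2}\mathcal W+C$ and $\mu(\mathcal W)\le C$. By \eqref{eq:twosided}, for $z$ in any given sublevel set of $\mathcal W$, the measure $P_1(z,\cdot)$ dominates a fixed multiple of Lebesgue measure on the unit ball. Harris' theorem, with constants depending only on these drift and minorisation bounds \cite{HM}, gives $\|P_n(z,\cdot)-\mu\|_{\mathrm{TV}}\le C\e^{-n/C}\mathcal W(z)$. The total variation distance is nonincreasing in time, so $(\cA_3)$ follows.
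\end{proof}

\paragraph{Additional assumptions and notation}
The observed process is stationary. We write $\mu(g)=\int g\dd\mu$, and $|E|$ for Lebesgue measure. The generator is $\sL=\cT+\sA$, where
\[
\cT\coloneqq y\cdot\nabla_x,\qquad \sA\coloneqq b\cdot\nabla_y+\tfrac12\tr(a\nabla_y^2).
\]
Under $(\cB)$, It\^o's formula gives $\mu(\sL v)=0$ for $v\in C_c^\infty(U)$. The free transport group $(S_tf)(x,y)\coloneqq f(x+ty,y)$ preserves $L^1$ norms. The risk of an estimator is
\[
\mathcal R^{(p)}_\infty(\widehat\rho,\rho;D)\coloneqq\E\big[\|\widehat\rho-\rho\|^p_{L^\infty(D)}\big]^{1/p},\qquad 1\le p<\infty.
\]
Constants $C$, the constants in $\lesssim$ and $\asymp$, and the meaning of ``large $T$'' depend only on $d,\beta_1,\beta_2,D,U,R,p$ and on fixed auxiliary functions. In particular, they are uniform over $\Sigma$.

\section{Invariant density estimation}\label{sec:upper}

The rate depends on $D$ through
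\[
\nu\coloneqq2\quad\text{if }\inf_{(x,y)\in D}|y|>0,\qquad\nu\coloneqq3\quad\text{otherwise},
\]
and on the smoothness through the effective indices
\[
\beta_2^*\coloneqq\beta_2\vee1,\qquad\beta_1^*\coloneqq\beta_1\vee\frac{\beta_2^*}{\beta_2^*+2}.
\]
These account for the regularity which $\rho$ inherits from the equation. We have $\beta_i^*=\beta_i$ whenever $\beta_1,\beta_2\ge1$, and so throughout the range considered in \cite{DS}. There are three regimes:
\begin{itemize}
\item[(I)] $\beta_2^*\le\nu\beta_1^*$;
\item[(II)] $\beta_2^*>\nu\beta_1^*$, and in addition $d=1$ or $\beta_2^*\le3\beta_1^*$;
\item[(III)] $\beta_2^*>3\beta_1^*$ and $d\ge2$.
\end{itemize}
Define
\begin{equation}\label{eq:gamma}
\gamma\coloneqq\begin{cases}
\frac{\nu-1}{\nu\beta_1^*},&\text{(I)},\ d=1,\\[3pt]
\frac d{\beta_1^*}+\frac{d-2}{\beta_2^*},&\text{(I)},\ d\ge2,\\[3pt]
\frac{d-1}{\beta_1^*}+\frac{d+\nu-2}{\beta_2^*},&\text{(II)},\\[3pt]
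\frac{d-2}{\beta_1^*}+\frac{d+\nu+1}{\beta_2^*},&\text{(III)},
\end{cases}
\qquad
\lambda\coloneqq\begin{cases}
1,&d=2,\ \beta_2^*<\nu\beta_1^*,\\
1+3/\beta_2^*,&d=2,\ \beta_2^*>3\beta_1^*,\\
0,&\text{otherwise},
\end{cases}
\end{equation}
and $\Psi_T\coloneqq((\log T)^{1+\lambda}/T)^{1/(2+\gamma)}$.

\subsection{Construction of the estimator}\label{subsec:est}

Fix an integer $k>\beta_1^*\vee\beta_2^*$ and $\varphi\in C_c^\infty((1,2))$ with $\int\varphi=1$ and $\int t^j\varphi(t)\dd t=0$ for $1\le j<k$. Put $K(x)\coloneqq\prod_{i=1}^d\varphi(x_i)$ and $K_r\coloneqq r^{-d}K(\cdot/r)$.

Let $z_0=(x_0,y_0)\in D$ and $h_2\in(0,1]$. Choose $\varsigma\in\{-1,1\}^d$ with $\varsigma_iy_{0,i}\ge0$ for all $i$. In the velocity variable we use the kernel
\[
Q(y)\coloneqq h_2^{-d}\prod_{i=1}^d\varphi\big(\varsigma_i(y_i-y_{0,i})/h_2\big),
\]
which is shifted away from zero velocity. It is supported in the closed cube $I$ of side $h_2$ centred at $y^\circ\coloneqq y_0+\frac32h_2\varsigma$. With $w\coloneqq|y^\circ|$, we have $w\ge|y_0|\vee\frac32\sqrt d\,h_2$. Hence
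\begin{equation}\label{eq:w}
I\subset\overline B(y^\circ,w/3),\qquad h_2\le w\lesssim1,\qquad w\gtrsim h_2^{\nu-2}.
\end{equation}
For a function $f$ on $\R^d$, we write $f\otimes Q$ for $(x,y)\mapsto f(x-x_0)Q(y)$.

The function $\varphi-\frac12\varphi(\cdot/2)$ has vanishing moments of orders $0,\dots,k-1$, so it is the $k$-th derivative of a smooth function supported in $[1,4]$. Changing one factor of $K$ at a time, we obtain smooth functions $\Phi_1,\dots,\Phi_d$, supported in $[1,4]^d$, with $K-K_2=\sum_i\partial_i^k\Phi_i$. For $r>0$ and $0<\eta\le h_2$, put $\tau\coloneqq r/\eta$ and $G_i\coloneqq r^{-d}\Phi_i(\cdot/r)\otimes Q$, and define
\begin{equation}\label{eq:g}
g_{r,\eta}\coloneqq\sum_{i=1}^d\sum_{m=0}^k\pi_m\,\eta^k\partial_{y_i}^kS_{m\tau}G_i,\qquad\pi_m\coloneqq\frac{(-1)^{k-m}}{m!\,(k-m)!}.
\end{equation}

\begin{lemma}\label{lem:split}
There is a smooth function $v_{r,\eta}$ such that
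\begin{equation}\label{eq:split}
(K_r-K_{2r})\otimes Q=g_{r,\eta}+\cT v_{r,\eta},\qquad|\partial_y^\alpha v_{r,\eta}|\lesssim\frac{\eta^{-|\alpha|}}{r^{d-1}h_2^dw}\quad\text{for }|\alpha|\le2.
\end{equation}
The functions $v_{r,\eta}$ and $S_{m\tau}G_i$ are supported in a compact set $E_{r,\eta}\subset\overline B(x_0,C\tau w)\times I$ with $|E_{r,\eta}|\asymp\tau wr^{d-1}h_2^d$.
\end{lemma}

Given a target accuracy $\ep\in[T^{-1/2},T^{-1/(3+\gamma)}]$, set
\begin{equation}\label{eq:tuning}
h_1\coloneqq\ep^{1/\beta_1^*},\qquad h_2\coloneqq\ep^{1/\beta_2^*},\qquad\cV\coloneqq\ep^{-\gamma}(\log T)^\lambda.
\end{equation}
The definition of the effective indices ensures that
\begin{equation}\label{eq:range}
\ep\le h_2,\qquad\ep h_2^2\le h_1.
\end{equation}
In regimes (I) and (II), let $n\coloneqq0$. In regime (III), let
\[
r_j\coloneqq2^jh_1,\qquad\eta_j\coloneqq\begin{cases}(\log T)^{-1/\beta_2^*}h_2,&d=2,\\2^{-j/4}h_2,&d\ge3,\end{cases}\qquad n\coloneqq\min\{j\ge0:r_j\ge\eta_j^3\}.
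\]
The estimator at $z_0$ is
\begin{equation}\label{eq:est}
\widehat\rho_{\ep,T}(z_0)\coloneqq\frac1T\int_0^TF_{z_0}(Z_s)\dd s,\qquad F_{z_0}\coloneqq K_{h_1}\otimes Q-\sum_{j=0}^{n-1}g_{r_j,\eta_j}.
\end{equation}
It requires no knowledge of $b$, $\sigma$ or $R$.

\subsection{Variance and bias bounds}

The first result shows that $\cV/T$ plays the role of the variance.

\begin{proposition}\label{prop:dev}
For every model in $\Sigma$, large $T$, $z_0\in D$ and $u\ge1$,
\[
\PP\Big(|\widehat\rho_{\ep,T}(z_0)-\mu(F_{z_0})|>C\Big(\sqrt{\frac{\cV u}T}+\frac{\cV u}{\ep T}\Big)\Big)\le C\e^{-u}+C\e^{-(\log T)^2/C}.
\]
\end{proposition}

The second shows that the correction in \eqref{eq:est} does not change the order of the bias.

\begin{proposition}\label{prop:bias}
For every model in $\Sigma$, large $T$ and $z_0\in D$, we have $|\mu(F_{z_0})-\rho(z_0)|\le C\ep$.
\end{proposition}

\subsection{Rate of convergence}

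Let $\beta_0\coloneqq\beta_1\wedge\beta_2\wedge1$. Choose a measurable map $\Pi_T\colon D\to D$ which takes at most $T^C$ values and satisfies $|\Pi_Tz-z|\le T^{-1/\beta_0}$. Put $\widetilde\rho_T\coloneqq\widehat\rho_{\Psi_T,T}\circ\Pi_T$.

\begin{theorem}\label{thm:upper}
Let $d\ge1$, $\beta_1,\beta_2>0$ and $1\le p<\infty$. For large $T$, the following hold.
\begin{itemize}
\item[\textup{(a)}] $\displaystyle\sup_\Sigma\mathcal R_\infty^{(p)}(\widetilde\rho_T,\rho;D)\le C\Psi_T$.
\item[\textup{(b)}] With $\ep=((\log T)^\lambda/T)^{1/(2+\gamma)}$, we have $\displaystyle\sup_\Sigma\sup_{z_0\in D}\E\big[|\widehat\rho_{\ep,T}(z_0)-\rho(z_0)|^p\big]^{1/p}\le C\ep$.
\end{itemize}
If $(\beta_1^*,\beta_2^*)=(\beta_1,\beta_2)$, then $(\cC)$ can be dropped from the definition of $\Sigma$. If moreover regime \textup{(I)} or \textup{(II)} applies, so can $(\cB)$.
\end{theorem}

\begin{remark}
(a) Let $\beta_1>1$ and $\beta_2>2$. The rate $\Psi_T$ equals that of \cite[Theorem 3.6]{DS} except in the following cases, where it is strictly faster. Here $\gamma'\coloneqq\gamma+1/\beta_1-3/\beta_2$.
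\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
&rate in \cite{DS}&minimax rate\\\hline
$d\ge3$, $\beta_2>3\beta_1$&$\big(\frac{\log T}T\big)^{1/(2+\gamma')}$&$\big(\frac{\log T}T\big)^{1/(2+\gamma)}$\\
$d=2$, $\beta_2>3\beta_1$&$\big(\frac{\log T}T\big)^{1/(2+\gamma')}$&$\big(\frac{(\log T)^{2+3/\beta_2}}T\big)^{1/(2+\gamma)}$\\
$d=2$, $\beta_2<\nu\beta_1$&$\big(\frac{\log T}T\big)^{\beta_1/(2\beta_1+2)}\sqrt{\log T}$&$\big(\frac{(\log T)^2}T\big)^{\beta_1/(2\beta_1+2)}$\\
$d=1$, $\nu=3$, $\beta_2>3\beta_1$&$\big(\frac{\log T}T\big)^{\beta_2/(2\beta_2+2)}\sqrt{\log T}$&$\big(\frac{\log T}T\big)^{\beta_2/(2\beta_2+2)}$
\end{tabular}
\end{center}
For $d=2$, $\nu=3$ and $(\beta_1,\beta_2)=(2,30)$, for example, the exponent rises from $5/13$ to $5/11$.

(b) For $d=1$, $y_0=0$ and $\beta_2>3\beta_1$, Theorem \ref{thm:upper}(b) bounds the mean squared error by $CT^{-\beta_2/(\beta_2+1)}$. This removes the logarithm from \cite[Theorem 2]{DGY}.

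(c) In regime (III), the scale $r_j$ adds $\eta_j^{\beta_2^*}$ to the bias bound and a multiple of $r_j^{2-d}\eta_j^{-3}$ to the variance bound. For $d\ge3$ the finest scale dominates. For $d=2$, about $\log T$ scales contribute equally to both, which explains the value $\lambda=1+3/\beta_2^*$.

(d) Like the density estimator of \cite{DS}, ours depends on the smoothness indices. We do not address adaptation.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Perturbations of the invariant density}

To add a function $\psi$ to the invariant density by changing only the velocity drift, one has to write $\cT\psi$ as $\dv_yJ$ for some field $J$. The information cost is then governed by $\|\nabla_y\psi\|_{L^2}^2+\|J\|_{L^2}^2$, which is essentially the squared kinetic Sobolev norm of \cite{AAMN}. The next result provides perturbations whose cost matches Proposition \ref{prop:dev}.

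We use \eqref{eq:tuning} with $\ep=\Psi_T$ and put $H_*\coloneqq h_2\vee h_1^{1/\nu}$. In this section and in Appendix \ref{app:lower}, $y^\circ$ is a given velocity and $w\coloneqq|y^\circ|_\infty$. If $\nu=2$, we take $y^\circ\ne0$ independent of $T$. If $\nu=3$, we require $w=2H_*$.

\begin{proposition}\label{prop:pert}
For large $T$, there are smooth functions $\psi\colon\R^{2d}\to\R$ and $J\colon\R^{2d}\to\R^d$, supported in $\{|x|\le H_*,\ |y-y^\circ|_\infty\le w/2\}$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\cT\psi=\dv_yJ$, $\int\psi=0$, $\psi(0,y^\circ)=\ep$ and $\|\psi\|_\infty\lesssim\ep$.
\item[\textup{(ii)}] $\psi\in\cH_{\R^{2d}}(\beta_1,\beta_2,C)$.
\item[\textup{(iii)}] The function $\Xi\coloneqq|\psi|+|\nabla_y\psi|+|J|$ satisfies
\[
\|\Xi\|_\infty\lesssim\ep\Big(\frac1{h_2}+\frac{h_2^2}{h_1}\Big),\qquad\|\Xi\|_{L^2}^2\lesssim\frac{\ep^2}{\cV}=\frac{\log T}T.
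\]
\end{itemize}
The constants depend only on $d,\beta_1,\beta_2$ and, if $\nu=2$, on $y^\circ$.
\end{proposition}

\subsection{Minimax rate of convergence}

If $\nu=3$, the set $D$ must have enough room near zero velocity. In this case we assume that
\begin{equation}\label{eq:geom}
B\times\{te:0<t<1\}\subset D\quad\text{for some open ball }B\subset\R^d\text{ and some }e\in\R^d\setminus\{0\}.
\end{equation}
This holds whenever $D$ contains a point of zero velocity. It can fail only for sets which touch $\{y=0\}$ without meeting it, and for those exceptional sets we claim only the upper bound.

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $\beta_1,\beta_2>0$, and assume \eqref{eq:geom} if $\nu=3$. There is $R_0$ such that, for all $R\ge R_0$,
\[
\liminf_{T\to\infty}\ \Psi_T^{-1}\inf_{\widehat\rho}\sup_{\Sigma\cap\Sigma_0}\mathcal R_\infty^{(1)}(\widehat\rho,\rho;D)>0,
\]
where the infimum is over all estimators based on $(Z_t)_{0\le t\le T}$. Consequently, for every $1\le p<\infty$,
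\[
\inf_{\widehat\rho}\sup_\Sigma\mathcal R_\infty^{(p)}(\widehat\rho,\rho;D)\asymp\Psi_T\qquad\text{as }T\to\infty.
\]
If $\beta_1\ge1$ and $\beta_2\ge2$, the lower bound still holds under the further restriction $\sup\|c-\Id\|\le1/2$.
\end{theorem}

Thus, in the range of \cite{DS}, the rate cannot be improved even if $\sigma$ and $V$ are known and the damping is uniformly bounded and uniformly positive.

\appendix
\section{Proofs for Section \ref{sec:upper}}

Write $L\coloneqq\log T$, and fix open sets $U',U''$ with $\overline D\subset U'$, $\overline{U'}\subset U''$ and $\overline{U''}\subset U$. All test functions built in Section \ref{subsec:est} will be supported within distance $o(1)$ of $z_0$, hence well inside $U'$. If $(\omega_j)$ is a positive geometric sequence with ratio bounded away from $1$, then for any finite family of sets $E_j$,
\begin{equation}\label{eq:geo}
\Big(\sum_j\omega_j\one_{E_j}\Big)^2\lesssim\max_j\omega_j^2\one_{E_j}\le\sum_j\omega_j^2\one_{E_j}.
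\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Put $f_{i,m}\coloneqq\pi_m(\eta\partial_{y_i}+mr\partial_{x_i})^kG_i$. The sum $\sum_m\pi_mm^j$ equals $0$ for $0\le j<k$ and $1$ for $j=k$. Therefore
\[
\sum_{i,m}f_{i,m}=\sum_ir^k\partial_{x_i}^kG_i=(K_r-K_{2r})\otimes Q.
\]
From $\partial_{y_i}S_t=S_t(\partial_{y_i}+t\partial_{x_i})$ and $\eta\tau=r$, we get
\begin{equation}\label{eq:comm}
\pi_m\eta^k\partial_{y_i}^kS_{m\tau}G_i=S_{m\tau}f_{i,m}.
\end{equation}
Since $\partial_tS_t=\cT S_t$, the identity in \eqref{eq:split} holds with
\[
v_{r,\eta}\coloneqq-\sum_{i,m}\int_0^{m\tau}S_tf_{i,m}\dd t.
\]
All these functions are supported in
\[
E_{r,\eta}\coloneqq\{(x,y):y\in I,\ |x-x_0+ty|\le4\sqrt d\,r\text{ for some }t\in[0,k\tau]\}.
\]
By \eqref{eq:w}, the section of this set at any $y\in I$ is a tube of radius $4\sqrt d\,r$ and length $\asymp\tau w$, and $\tau w\ge r$. This gives the statements on $E_{r,\eta}$.

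Because $\eta\le h_2$, we have $|\partial_x^{\alpha'}\partial_y^{\alpha}f_{i,m}|\lesssim r^{-d-|\alpha'|}h_2^{-d-|\alpha|}$. Hence, for $0\le t\le k\tau$,
\[
|\partial_y^\alpha S_tf_{i,m}(x,y)|\lesssim\eta^{-|\alpha|}(rh_2)^{-d}\,\one\{y\in I,\ |x-x_0+ty|\le4\sqrt d\,r\}.
\]
For fixed $(x,y)$, the indicator vanishes outside a $t$-interval of length $Cr/w$. Integration in $t$ completes the proof.
\end{proof}

For the proof of Proposition \ref{prop:dev}, we need a concentration inequality in terms of occupation times. For compact $E\subset U'$, put
\[
\Gamma(E)\coloneqq\sup_{z\in E}\int_0^1\int_Ep_s^G(z,z')\dd z'\dd s,\qquad\theta(E)\coloneqq\Gamma(E)+|E|L^{4d+2}.
\]

\begin{lemma}\label{lem:conc}
Assume $(\cA_1)$--$(\cA_3)$ and $\rho\le R$ on $U$, and fix $C_0>0$. Let $E_j\subset U'$ be finitely many compact sets with $|E_j|\ge T^{-C_0}$. Let $g$ be measurable with $|g|\le\sum_j\omega_j\one_{E_j}$, where $\omega_j\ge0$. Then, for large $T$ and $u\ge1$, with probability at least $1-4\e^{-u}-\e^{-L^2/C}$,
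\[
\Big|\frac1T\int_0^Tg(Z_s)\dd s-\mu(g)\Big|\lesssim\sum_j\omega_j\Big(\sqrt{\frac{|E_j|\theta(E_j)u}T}+\frac{\theta(E_j)u}T\Big).
\]
\end{lemma}

\begin{proof}
We first show that, for $E=E_j$,
\begin{equation}\label{eq:occ}
\sup_{z\in\R^{2d}}\int_0^{L^2}P_s(z,E)\dd s\lesssim\theta(E).
\end{equation}
By the strong Markov property at the entrance time of $E$, it suffices to consider $z\in E$. Let $s_0\coloneqq L^{-2}$. By $(\cA_2)$, the integral over $[0,s_0]$ is at most $\Gamma(E)+R\e^{-L^2/R}$.

For $s\ge s_0$, we have $P_s(z,E)\le\sup_{z'}P_{s_0}(z',E)$, and we argue as in \cite[Lemma 2]{DGY} and \cite[Lemma A.1]{DS}. If $z'\in\overline{U''}$, then $(\cA_2)$ gives
\[
P_{s_0}(z',E)\lesssim L^{4d}|E|+\e^{-L^2/R}.
\]
From any other starting point, the process hits $\partial U''$ before $E$. The sets $\partial U''$ and $U'$ are at positive distance, so $p_s^G\lesssim s^{-2d}\e^{-1/(Cs)}\lesssim1$ on $\partial U''\times U'$ for $s\le s_0$. By the strong Markov property, the last display holds for all $z'$. Since $\e^{-L^2/R}\le|E|$ for large $T$, \eqref{eq:occ} follows.

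Split $[0,T]$ into an even number of blocks of equal length $\Delta\in[L^2/2,L^2]$. Ordering the time variables, and using the Markov property and \eqref{eq:occ}, we obtain Kac's moment bound
\[
\E\Big(\int_0^\Delta\one_E(Z_s)\dd s\Big)^q\le q!\,\Delta\mu(E)\,(C\theta(E))^{q-1},\qquad q=1,2,\dots
\]
Put $\mathsf s\coloneqq\sum_j\omega_j\sqrt{|E_j|\theta(E_j)}$ and $\mathsf t\coloneqq\sum_j\omega_j\theta(E_j)$. For $q\ge2$, the inequalities of Minkowski and H\"older give
\[
\E\Big|\int_0^\Delta g(Z_s)\dd s\Big|^q\le q!\,\Delta C^q\Big(\sum_j\big(\omega_j^2|E_j|\theta(E_j)\big)^{1/q}\big(\omega_j\theta(E_j)\big)^{1-2/q}\Big)^q\le q!\,\Delta C^q\mathsf s^2\mathsf t^{q-2}.
\]
By $(\cA_3)$ and Berbee's coupling (see \cite{Vie}), the integrals over the odd blocks coincide with independent copies outside an event of probability at most $TR\e^{-\Delta/R}$. The same is true for the even blocks. Bernstein's inequality \cite[Theorem 2.10]{BLM} states that if independent variables satisfy $\sum_i\E|\xi_i|^q\le\frac{q!}2\mathsf v\mathsf c^{q-2}$ for all integers $q\ge2$, then $|\sum_i(\xi_i-\E\xi_i)|\le\sqrt{2\mathsf vu}+\mathsf cu$ with probability at least $1-2\e^{-u}$. We apply it to both families with $\mathsf v=CT\mathsf s^2$ and $\mathsf c=C\mathsf t$.
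\end{proof}

The following estimates are occupation-time versions of the variance bounds in \cite{DGY,DS}. Let $\Lambda(t)\coloneqq\int_0^t(1\wedge h_2^ds^{-d/2})\dd s$. This function is concave, $\Lambda(t)\le t$, and for $t\ge h_2^2$,
\begin{equation}\label{eq:Lambda}
\Lambda(t)\lesssim\begin{cases}h_2\sqrt t,&d=1,\\h_2^2\big(1+\log(t/h_2^2)\big),&d=2,\\h_2^2,&d\ge3.\end{cases}
\end{equation}

\begin{lemma}\label{lem:Gamma}
If $E\subset\overline B(x_0,\ell)\times I$, then
\[
\textup{(a)}\quad\Gamma(E)\lesssim\Lambda(\ell^{2/3}),\qquad\qquad\textup{(b)}\quad\Gamma(E)\lesssim\Lambda(\ell/w)+|E|w^{2-4d}.
\]
\end{lemma}

\begin{proof}
Integrating first in $x'$ and then in $y'$, we find
\begin{equation}\label{eq:mass}
\int_Ep_s^G(z,z')\dd z'\lesssim(1\wedge h_2^ds^{-d/2})(1\wedge\ell^ds^{-3d/2}).
\end{equation}
Let $s_1\coloneqq\ell^{2/3}$. The integral of the right side over $[0,s_1]$ is at most $\Lambda(s_1)$. On $[s_1,\infty)$, the first factor is at most $\Lambda(s_1)/s_1$ and the second has integral $\lesssim s_1$. This proves (a).

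For (b), we use \eqref{eq:mass} when $s\le6\ell/w$. If $s>6\ell/w$ and $z,z'\in E$, then \eqref{eq:w} gives
\[
|x'-x-s(y+y')/2|\ge2sw/3-2\ell\ge sw/3.
\]
These times therefore contribute at most $C|E|\int_0^\infty s^{-2d}\e^{-w^2/(Cs)}\dd s\lesssim|E|w^{2-4d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dev}]
\emph{Regimes (I) and (II).} Here $|F_{z_0}|\lesssim|E|^{-1}\one_E$ for $E\coloneqq\overline B(x_0,2\sqrt d\,h_1)\times I$, and $|E|\asymp(h_1h_2)^d$. Since $L^{4d+2}\lesssim\cV$, Lemma \ref{lem:conc} reduces the claim to $\Gamma(E)\lesssim\cV|E|$.

In regime (I), we have $h_1^{2/\nu}\ge h_2^2$. We use Lemma \ref{lem:Gamma}(a) if $\nu=3$ and Lemma \ref{lem:Gamma}(b) if $\nu=2$. Both give $\Gamma(E)\lesssim\Lambda(h_1^{2/\nu})+|E|$. By \eqref{eq:Lambda}, the ratio $\Gamma(E)/|E|$ is bounded by a multiple of
\[
h_1^{-(\nu-1)/\nu}\quad(d=1),\qquad h_1^{-2}\big(1+\log(h_1^{2/\nu}/h_2^2)\big)\quad(d=2),\qquad h_1^{-d}h_2^{2-d}\quad(d\ge3).
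\]
The logarithm is $O(L)$, and it vanishes if $\beta_2^*=\nu\beta_1^*$. So each expression is $O(\cV)$.

In regime (II), we have $\nu=2$ or $d=1$. In either case $|E|w^{2-4d}\lesssim h_1/w$. By Lemma \ref{lem:Gamma}(b) and \eqref{eq:w}, $\Gamma(E)/|E|\lesssim h_1^{1-d}h_2^{-d}w^{-1}\lesssim\cV$.

\medskip
\emph{Regime (III): the scales.} The ratio $h_1/h_2^3$ is a positive power of $\ep$, so $1\le n\lesssim L$ for large $T$. For $0\le j\le n$, put
\[
\tau_j\coloneqq\frac{r_j}{\eta_j},\qquad q_j\coloneqq\frac{r_j}{\eta_j^3},\qquad A_j\coloneqq\frac1{r_j^{d-1}h_2^dw},\qquad\cV_j\coloneqq A_jq_j=\frac{r_j^{2-d}}{\eta_j^3h_2^dw}.
\]
The sequence $(q_j)$ is geometric with ratio in $[2,4]$. We have $q_j<1$ for $j<n$ and $1\le q_n<4$. If $d\ge3$, then $\cV_j\le2^{-j/4}\cV_0$. If $d=2$, then $\cV_j=L^{3/\beta_2^*}h_2^{-5}w^{-1}$ for all $j$. With \eqref{eq:w} and \eqref{eq:range}, we get in both cases
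\begin{equation}\label{eq:sums}
\sum_{j\le n}\cV_j\lesssim\cV,\qquad\sum_{j\le n}A_j\lesssim A_0\le\cV_0\frac{h_2^3}{h_1}\lesssim\frac\cV\ep.
\end{equation}
For $j<n$, let $E_j\coloneqq E_{r_j,\eta_j}$, and let $E_n\coloneqq\overline B(x_0,2\sqrt d\,r_n)\times I$. All these sets lie within distance $Ch_2$ of $z_0$. Since $r_j\le4h_2^3$ and $h_2\le w$,
\[
r_j^{d-1}h_2^dw\,(w^{2-4d}+L^{4d+2})\lesssim1,\qquad0\le j\le n.
\]
Lemmas \ref{lem:split} and \ref{lem:Gamma}(b) now give
\begin{equation}\label{eq:theta}
\theta(E_n)\lesssim r_n/w,\qquad\text{and}\qquad\theta(E_j)\lesssim\tau_j=q_j\eta_j^2,\quad(A_j/\eta_j)^2|E_j|\asymp\cV_j\quad\text{for }j<n.
\end{equation}

\emph{Regime (III): the decomposition.} Let $v\coloneqq\sum_{j<n}v_{r_j,\eta_j}$. Summing \eqref{eq:split} over the scales gives $F_{z_0}=K_{r_n}\otimes Q+\cT v$. Write $\mathbb G(g)\coloneqq T^{-1}\int_0^Tg(Z_s)\dd s-\mu(g)$. By It\^o's formula and $\mu(\sL v)=0$,
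\begin{equation}\label{eq:ito}
\mathbb G(F_{z_0})=\mathbb G(K_{r_n}\otimes Q)+\frac{v(Z_T)-v(Z_0)}T-\mathbb G(\sA v)-\frac{M_T}T,
\end{equation}
where $M_t\coloneqq\int_0^t\nabla_yv(Z_s)\cdot\sigma(Z_s)\dd W_s$. We bound the four terms outside events of total probability at most $C\e^{-u}+C\e^{-L^2/C}$.

For the first term, $\theta(E_n)/|E_n|\lesssim A_n\le\cV_n\lesssim\cV$, and we conclude as in regimes (I) and (II). The second term is at most $C\sum_jA_j/T\lesssim\cV/(\ep T)$ in absolute value.

For the third term, $(\cB)$ and \eqref{eq:split} give $|\sA v|\lesssim\sum_{j<n}A_j\eta_j^{-2}\one_{E_j}$. By Lemma \ref{lem:conc}, \eqref{eq:theta}, \eqref{eq:sums} and $\sum_{j<n}\sqrt{q_j}\lesssim1$,
\[
|\mathbb G(\sA v)|\lesssim\sum_{j<n}\Big(\sqrt{\frac{\cV_jq_ju}T}+\frac{A_jq_ju}T\Big)\lesssim\sqrt{\frac{\cV u}T}+\frac{\cV u}{\ep T}.
\]

For the last term, the sequence $(A_j/\eta_j)$ is geometric with ratio at most $1/2$. By \eqref{eq:geo}, $|\sigma^\top\nabla_yv|^2\lesssim\sum_{j<n}(A_j/\eta_j)^2\one_{E_j}$. We apply Lemma \ref{lem:conc} to the right side and obtain
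\[
\langle M\rangle_T\lesssim\sum_{j<n}\frac{A_j^2}{\eta_j^2}\big(T|E_j|+\theta(E_j)u\big)\lesssim T\cV+A_0^2u.
\]
A continuous local martingale starting at $0$ satisfies $\PP(|M_T|\ge\sqrt{2u\mathsf v},\ \langle M\rangle_T\le\mathsf v)\le2\e^{-u}$ for every $\mathsf v>0$; see \cite[p.~153]{RY}. Hence $|M_T|/T\lesssim\sqrt{\cV u/T}+A_0u/T$, and \eqref{eq:sums} finishes the proof.
\end{proof}

The next lemma is needed only if $(\beta_1^*,\beta_2^*)\ne(\beta_1,\beta_2)$. It is a Schauder-type estimate, proved by the usual freezing of coefficients.

\begin{lemma}\label{lem:auto}
Consider a model in $\Sigma$. Let $(x_0,y_0)\in U'$, $0<t\le1/C$ and $|x-x_0|\le t$. Then, on $\overline B(y_0,t)$, the function $\rho(x,\cdot)$ differs from an affine function by at most $Ct$.
\end{lemma}

\begin{proof}
For a symmetric matrix $N$ with $R^{-1}\Id\le N\le R\Id$, the transition density of $\dd X=Y\dd t$, $\dd Y=N^{1/2}\dd W$ from $z'$ to $z$ is
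\[
q_s^N(z',z)=s^{-2d}\,\mathsf g_N\Big(\frac{x-x'-sy'}{s^{3/2}},\frac{y-y'}{s^{1/2}}\Big).
\]
Here $\mathsf g_N$ is the centred Gaussian density with covariance $\big(\begin{smallmatrix}N/3&N/2\\N/2&N\end{smallmatrix}\big)$. For $z\in U$, $s\le1$, $j\in\{0,1\}$ and $|\alpha|,|\alpha'|\le2$, a change of variables shows that
\begin{equation}\label{eq:gauss}
\int|z-z'|^j|\partial_y^\alpha\partial_{y'}^{\alpha'}q_s^N|\dd z'\lesssim s^{(j-|\alpha|-|\alpha'|)/2},\qquad\int|q_s^N-q_s^{N'}|\dd z'\lesssim\|N-N'\|.
\end{equation}
Take $\zeta\in C_c^\infty(U)$ equal to $1$ on $U''$, and put $\rho_s^N(z)\coloneqq\int q_s^N(z',z)\zeta(z')\rho(z')\dd z'$. Since $\rho$ is continuous on $U$, we have $\rho_s^N\to\rho$ on $U''$ as $s\to0$. In the variable $z'$, the backward equation reads $\partial_sq_s^N=(\cT+\frac12\tr(N\nabla_{y'}^2))q_s^N$. Subtracting $\mu(\sL(\zeta q_s^N))=0$, we obtain
\[
\partial_s\rho_s^N(z)=-\int\Big(\tfrac12\zeta\tr\big((a-N)\nabla_{y'}^2q_s^N\big)+(\zeta b+a\nabla_{y'}\zeta)\cdot\nabla_{y'}q_s^N+q_s^N\sL\zeta\Big)\rho\dd z'.
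\]
By $(\cC)$, $\|a(z')-N\|\le R|z-z'|+\|a(z)-N\|$. With $(\cB)$ and \eqref{eq:gauss}, this gives
\begin{equation}\label{eq:ds}
|\partial_y^\alpha\partial_s\rho_s^N(z)|\lesssim s^{-|\alpha|/2}\big(s^{-1/2}+s^{-1}\|a(z)-N\|\big),\qquad|\alpha|\le2.
\end{equation}

Now let $N_0\coloneqq a(x_0,y_0)$, and let $z=(x,y)$ with $|x-x_0|\vee|y-y_0|\le t$. Integrating \eqref{eq:ds} over $(0,t^2)$ with $N=a(z)$ and $\alpha=0$ gives $|\rho(z)-\rho_{t^2}^{a(z)}(z)|\lesssim t$. By the second bound in \eqref{eq:gauss}, also $|\rho(z)-\rho_{t^2}^{N_0}(z)|\lesssim t$. Integrating \eqref{eq:ds} over $(t^2,1)$ with $N=N_0$ gives
\[
\|\nabla_y^2\rho_{t^2}^{N_0}(z)\|\lesssim1+\int_{t^2}^1(s^{-3/2}+ts^{-2})\dd s\lesssim t^{-1}.
\]
The claim follows by Taylor's formula for $\rho_{t^2}^{N_0}(x,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
\emph{Smoothing in velocity.} On any segment of small length $t$ in $U'$ parallel to a velocity axis, $\rho$ is within $Ct^{\beta_2^*}$ of a polynomial of degree less than $k$. This follows from Taylor's formula if $\beta_2\ge1$, and from Lemma \ref{lem:auto} otherwise. The kernel $\varphi$ reproduces such polynomials. Integrating over one coordinate at a time, we get, for $x$ near $x_0$,
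\begin{equation}\label{eq:biasQ}
\Big|\int Q(y)\rho(x,y)\dd y-\rho(x,y_0)\Big|\lesssim h_2^{\beta_2^*}.
\end{equation}
Next, put $\rho_{i,\eta}(x,y)\coloneqq\int\varphi(t)\rho(x,y+t\eta\mathsf e_i)\dd t$. Since $\varphi^{(k)}$ annihilates polynomials of degree less than $k$, near $z_0$ we have
\[
|\rho-\rho_{i,\eta}|+\eta^k|\partial_{y_i}^k\rho_{i,\eta}|\lesssim\eta^{\beta_2^*}.
\]
By \eqref{eq:comm} and integration by parts, the term of \eqref{eq:g} with indices $i,m$ has $\mu$-integral
\[
\int(S_{m\tau}f_{i,m})(\rho-\rho_{i,\eta})+(-1)^k\pi_m\int(S_{m\tau}G_i)\,\eta^k\partial_{y_i}^k\rho_{i,\eta}.
\]
The $L^1$ norms of $f_{i,m}$ and $G_i$ are $O(1)$. Therefore
\begin{equation}\label{eq:biasg}
|\mu(g_{r,\eta})|\lesssim\eta^{\beta_2^*}.
\end{equation}
The bounds \eqref{eq:biasQ} and \eqref{eq:biasg} hold for all small $h_2$, all $\eta\le h_2$ and all $r\le\eta^3$, and not only for the choices made in Section \ref{subsec:est}.

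\medskip
\emph{Smoothing in position.} Let $\varrho(r)\coloneqq\int K_r(x-x_0)\rho(x,y_0)\dd x$. We claim that, for small $r$,
\begin{equation}\label{eq:biasK}
|\varrho(r)-\rho(z_0)|\lesssim r^{\beta_1^*}.
\end{equation}
If $\beta_1^*=\beta_1$, this follows as \eqref{eq:biasQ} did. Otherwise $\beta_1^*=\beta_2^*/(\beta_2^*+2)$. In that case we apply Lemma \ref{lem:split} with both $h_2$ and $\eta$ replaced by $\eta\coloneqq r^{1/(\beta_2^*+2)}$, so that $r\le\eta^3$. The function $v=v_{r,\eta}$ is supported within distance $C\eta$ of $z_0$, and $\|\partial_y^\alpha v\|_{L^1}\lesssim r\eta^{-1-|\alpha|}$.

In $\mu(\sA v)$, we replace $a$ by $a(z_0)$, which differs from it by $O(\eta)$ on the support of $v$. For fixed $x$, the second derivatives of $v(x,\cdot)$ are orthogonal to affine functions. Lemma \ref{lem:auto} thus gives
\[
|\mu(\cT v)|=|\mu(\sA v)|\lesssim\|\nabla_yv\|_{L^1}+\eta\|\nabla_y^2v\|_{L^1}\lesssim r\eta^{-2}=\eta^{\beta_2^*}.
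\]
Together with \eqref{eq:split}, \eqref{eq:biasQ} and \eqref{eq:biasg}, this yields $|\varrho(r)-\varrho(2r)|\lesssim\eta^{\beta_2^*}=r^{\beta_1^*}$. By continuity, $\varrho(r)\to\rho(z_0)$ as $r\to0$. Summing over dyadic scales proves \eqref{eq:biasK}.

\medskip
Returning to the bandwidths \eqref{eq:tuning}, we conclude that
\[
|\mu(F_{z_0})-\rho(z_0)|\lesssim h_1^{\beta_1^*}+h_2^{\beta_2^*}+\sum_{j<n}\eta_j^{\beta_2^*}\lesssim\ep.
\]
Indeed, the last sum is geometric if $d\ge3$, and it equals $n\ep/L$ if $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $\|F_{z_0}\|_\infty\le T^C$, so the estimation error is always at most $T^C$.

(a) For $\ep=\Psi_T$, we have $\cV/T=\ep^2/L$. We apply Propositions \ref{prop:dev} and \ref{prop:bias} with $u=C_1L$ at each point of $\Pi_T(D)$. By a union bound, the error on $\Pi_T(D)$ is at most $CC_1\ep$ outside an event of probability $T^{C}(T^{-C_1}+\e^{-L^2/C})$. If the constant $C_1$ is large enough, this event contributes at most $\ep^p$ to the $p$-th moment. Finally, $|\rho(z)-\rho(\Pi_Tz)|\lesssim1/T\le\ep$.

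(b) Now $\cV/T=\ep^2$. For $u\ge1$, the error exceeds $C\ep u$ with probability at most $C\e^{-u}+C\e^{-L^2/C}$. Integrating this tail up to the deterministic bound proves the claim.

Assumption $(\cC)$ was used only to pass from $\beta_i$ to $\beta_i^*$. Apart from that step, $(\cB)$ was used only in regime (III).
\end{proof}

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:pert}]
After the same permutation of the coordinates of $x$ and $y$, we may assume that $|y_1^\circ|=w$. For large $T$ and both values of $\nu$, we have $H_*\le w/2$ and $w\asymp H_*^{\nu-2}$.

\medskip
\emph{A single bump.} Fix $\phi\in C_c^\infty((-1,1))$ with $\phi=1$ on $[-1/2,1/2]$ and $\int\phi=0$. Let $\phi^\sharp\in C_c^\infty((-1,1))$ be its primitive. For $\ell,r\in(0,1]$ and $0<H\le H_*$, define
\[
\mathfrak m(y)\coloneqq(y_1-y_1^\circ)\prod_{i=1}^d\phi\Big(\frac{y_i-y_i^\circ}H\Big),\qquad\chi(y)\coloneqq\frac{\dv(\mathfrak m(y)y)}{y_1}.
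\]
On the support of $\mathfrak m$, we have $|y_1|\asymp|y|\asymp w$. Hence $|\partial^\alpha\mathfrak m|\lesssim H^{1-|\alpha|}$ and $|\partial^\alpha\chi|\lesssim H^{-|\alpha|}$. Moreover, $\chi(y^\circ)=1$. The functions
\[
\xi_i\coloneqq x_i-x_1y_i/y_1,\qquad2\le i\le d,
\]
satisfy $\cT\xi_i=0$ and $y\cdot\nabla_y\xi_i=0$. Put $\Theta\coloneqq\prod_{i=2}^d\phi(\xi_i/r)$ and
\begin{equation}\label{eq:bump}
\psi^\circ\coloneqq\phi(x_1/\ell)\,\Theta\,\chi(y),\qquad J^\circ\coloneqq\ell^{-1}\phi'(x_1/\ell)\,\Theta\,\mathfrak m(y)\,y.
\end{equation}
For $d=1$, we have $\Theta=1$, and all terms and conditions involving $r$ below are to be omitted. Since $\cT\Theta=y\cdot\nabla_y\Theta=0$,
\[
\cT\psi^\circ=\ell^{-1}\phi'(x_1/\ell)\,\Theta\,\dv(\mathfrak my)=\dv_yJ^\circ.
\]
We have $\psi^\circ(0,y^\circ)=1$. For fixed $y$, the map $x\mapsto(x_1,\xi_2,\dots,\xi_d)$ preserves Lebesgue measure. It follows that $\int\psi^\circ=0$, and that $\psi^\circ$ and $J^\circ$ are supported in a set
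\[
E\coloneqq\{|x_1|\le\ell,\ \max_i|\xi_i|\le r,\ |y-y^\circ|_\infty\le H\}\quad\text{with}\quad|E|\asymp\ell r^{d-1}H^d.
\]
On $E$, we have $|\nabla_x\xi_i|\lesssim1$, and $|\partial_y^\alpha\xi_i|\lesssim|x_1|w^{-|\alpha|}$ for $\alpha\neq0$. Therefore, for $|\alpha|\le k$,
\begin{equation}\label{eq:bumpbounds}
|\partial_x^\alpha\psi^\circ|\lesssim(\ell\wedge r)^{-|\alpha|},\qquad|\partial_y^\alpha\psi^\circ|\lesssim\Big(\frac1H+\frac{|x_1|}{rw}\Big)^{|\alpha|}\one_E,\qquad|J^\circ|\lesssim\frac{wH}\ell\one_E.
\end{equation}

For $d=2$ we also need a second field. With $\nabla^\perp\coloneqq(-\partial_{y_2},\partial_{y_1})$, we have $\nabla^\perp\xi_2=x_1y_1^{-2}y$. Thus, for $x_1\ne0$,
\[
\Theta\,\mathfrak m\,y=\frac r{x_1}\Big(\nabla^\perp\big(\phi^\sharp(\xi_2/r)\,y_1^2\mathfrak m\big)-\phi^\sharp(\xi_2/r)\,\nabla^\perp(y_1^2\mathfrak m)\Big).
\]
The first term on the right is divergence-free in $y$. So $\cT\psi^\circ=\dv_y\widetilde J^\circ$ also holds for
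\begin{equation}\label{eq:flux2}
\widetilde J^\circ\coloneqq-\frac{r\,\phi'(x_1/\ell)}{\ell x_1}\,\phi^\sharp(\xi_2/r)\,\nabla^\perp(y_1^2\mathfrak m),\qquad|\widetilde J^\circ|\lesssim\frac{rw^2}{\ell^2}\one_E.
\end{equation}
Both the smoothness of $\widetilde J^\circ$ and this bound use that $\phi'(x_1/\ell)=0$ for $|x_1|\le\ell/2$.

\medskip
\emph{Choice of parameters.} We set
\[
\psi\coloneqq\frac\ep n\sum_{j=0}^{n-1}\psi_j,\qquad J\coloneqq\frac\ep n\sum_{j=0}^{n-1}J_j,
\]
where $\psi_j,J_j,E_j$ are built as above from the parameters in the following table. Here $\eta\coloneqq L^{-1/\beta_2^*}h_2$. Rows 1--5 use the field \eqref{eq:bump}, and row 6 uses \eqref{eq:flux2}.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c|c|c|c}
&case&$\ell_j$&$r_j$&$H_j$&$\omega_j$&order of $\omega_j^2|E_j|$\\\hline
1&$d=1$&$H_*^\nu$&--&$H_*$&$1/H_*$&$H_*^{\nu-1}$\\
2&(I), $d\ge2$, $\lambda=0$&$h_1$&$h_1$&$h_2$&$1/h_2$&$h_1^dh_2^{d-2}$\\
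3&(II), $d\ge2$&$h_2^2$&$h_1$&$h_2$&$1/h_2$&$h_1^{d-1}h_2^d$\\
4&(III), $d\ge3$&$h_1w/h_2$&$h_1$&$h_2$&$h_2^2/h_1$&$h_1^{d-2}h_2^{d+3}w$\\
5&(I), $d=2$, $\lambda=1$&$h_1$&$h_1$&$2^jh_2$&$1/H_j$&$h_1^2$\\
6&(III), $d=2$&$r_jw/\eta$&$2^jh_1$&$h_2$&$\eta^2/r_j$&$\eta^3h_2^2w$
\end{tabular}
\end{center}
In rows 1--4, we take $n=1$. In row 5, we use all $j\ge0$ with $H_j\le H_*$, and in row 6 all $j\ge0$ with $r_j\le\eta^3$. In these two rows $n\asymp L$. In every row, $\ell_j$ and $r_j$ lie between $h_1$ and $CH_*^2$, and $h_2\le H_j\le H_*$. The support statement and (i) follow.

\medskip
\emph{Proof of (iii).} We claim that
\begin{equation}\label{eq:omega}
|\psi_j|+|\nabla_y\psi_j|+|J_j|\lesssim\omega_j\one_{E_j}.
\end{equation}
In rows 1--5, this follows from \eqref{eq:bumpbounds} and the inequalities
\begin{equation}\label{eq:rows}
\frac{\ell_j}{r_jw}\lesssim\frac1{H_j}\le\omega_j,\qquad\frac{wH_j}{\ell_j}\lesssim\omega_j.
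\end{equation}
In rows 1, 2 and 5, these hold because $\ell_j=H_*^\nu\asymp wH_*^2$ and $H_j\le H_*\le w$. In row 3, we use $w\asymp1$ and $h_1\ge h_2^3$. In row 4, we use $h_1\le h_2^3$. In row 6, \eqref{eq:bumpbounds} gives $|\nabla_y\psi_j|\lesssim1/\eta\le\omega_j$, and \eqref{eq:flux2} gives $|J_j|\lesssim\omega_j$. This proves \eqref{eq:omega}.

Since $\omega_j\le h_2^{-1}+h_2^2/h_1$, the bound on $\|\Xi\|_\infty$ follows. In rows 5 and 6, $(\omega_j)$ is geometric with ratio $1/2$. By \eqref{eq:geo} and the last column of the table, in every row
\[
\|\Xi\|_{L^2}^2\lesssim\frac{\ep^2}{n^2}\sum_j\omega_j^2|E_j|\asymp\frac{\ep^2}n\,\omega_0^2|E_0|\asymp\ep^{2+\gamma}L^{-\lambda}=\frac{\ep^2}\cV.
\]
In rows 4 and 6, the last comparison uses $w\asymp h_2^{\nu-2}$.

\medskip
\emph{Proof of (ii).} Suppose that a function of one variable satisfies $|f^{(l)}|\le\kappa^l$ for $0\le l\le k$, where $\kappa\ge1$. Then its H\"older norm of any order $\beta\le k$ is at most $C\kappa^\beta$. We apply this along coordinate lines, and recall that $\beta_i\le\beta_i^*$.

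In the position directions, \eqref{eq:bumpbounds} bounds the norm of $\psi$ by $C\ep h_1^{-\beta_1^*}=C$. In the velocity directions, for fixed $x$, it gives the bound
\[
\frac{C\ep}n\sum_{j:\ \ell_j\ge|x_1|}\Big(\frac1{H_j}+\frac{|x_1|}{r_jw}\Big)^{\beta_2^*}.
\]
In rows 1--5, this is at most $C\ep h_2^{-\beta_2^*}=C$ by \eqref{eq:rows}. In row 6, we have $|x_1|/(r_jw)=\eta^{-1}|x_1|/\ell_j$, and $\ell_j$ doubles at each step. Summing the geometric series, we obtain the bound
\[
C\ep h_2^{-\beta_2^*}+\frac{C\ep}n\,\eta^{-\beta_2^*}=C+\frac{CL}n\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $T$, we can choose $y^\circ$ as in Proposition \ref{prop:pert} and a fixed ball $B$ such that $B\times\{y^\circ\}\subset D$. If $\nu=2$, this holds because $D$ is open. If $\nu=3$, it follows from \eqref{eq:geom}. Choose points $x^1,\dots,x^M\in B$ at mutual distance at least $3H_*$, with $M\gtrsim1/H_*$. Then $\log M\gtrsim L$. Let $\psi^i$ and $J^i$ be the translates of $\psi$ and $J$ by $x^i$ in the position variable. They still satisfy $\cT\psi^i=\dv_yJ^i$.

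Let $\sigma=\sqrt2\,\Id$ and $b_0(x,y)=-(x+y)$. The invariant density $\rho_0$ of this model is the standard Gaussian density on $\R^{2d}$. For a small constant $\delta\in(0,1]$ and $1\le i\le M$, put
\[
\rho_i\coloneqq\rho_0+\delta\psi^i,\qquad\widetilde b_i\coloneqq\delta\,\frac{\nabla_y\psi^i-J^i-b_0\psi^i}{\rho_i},\qquad b_i\coloneqq b_0+\widetilde b_i.
\]
All perturbations are supported in one bounded set, on which $\rho_0$ is bounded below. For large $T$, therefore, $\rho_i$ is a probability density and $\rho_i\ge\rho_0/2$. From $b_i\rho_i=b_0\rho_0+\delta(\nabla_y\psi^i-J^i)$, we get
\[
\Delta_y\rho_i-\cT\rho_i-\dv_y(b_i\rho_i)=\delta(\dv_yJ^i-\cT\psi^i)=0.
\]
The drift $b_i$ is smooth and globally Lipschitz, so its martingale problem is well posed. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability density solving the stationary Fokker--Planck equation is then invariant. Thus $\rho_i$ is the invariant density for $b_i$.

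The drift has the form \eqref{eq:sde} with $V(x)=|x|^2/2$ and
\[
c_i\coloneqq\Id-\widetilde b_i\,y^\top/|y|^2.
\]
Since $|y|\ge w/2$ on the support of $\widetilde b_i$, the matrix $c_i-\Id$ is smooth and compactly supported. By Proposition \ref{prop:pert}(iii) and \eqref{eq:range}, $|\widetilde b_i|\le C\delta$. For small $\delta$, the model therefore belongs to $\Sigma_0$. By Lemma \ref{lem:uniform} and Proposition \ref{prop:pert}(ii), the models with $0\le i\le M$ belong to $\Sigma$ for all $R\ge R_0$, where $R_0$ does not depend on $T$. If $\beta_1\ge1$ and $\beta_2\ge2$, then $\|\Xi\|_\infty\lesssim h_2\le w$, and so $\|c_i-\Id\|\le C\delta\le1/2$ for small $\delta$.

Evaluating at the points $(x^i,y^\circ)$, we see that
\[
\|\rho_i-\rho_j\|_{L^\infty(D)}\ge\delta\Psi_T,\qquad0\le i<j\le M.
\]
Let $\PP_i$ be the law of the stationary path on $[0,T]$ under $b_i$. Since $\widetilde b_i$ is bounded, Girsanov's theorem gives
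\[
\mathrm{KL}(\PP_i,\PP_0)=\int\rho_i\log\frac{\rho_i}{\rho_0}+\frac T4\int|\widetilde b_i|^2\rho_i\le C\delta^2(1+T)\|\Xi\|_{L^2}^2\le C\delta^2L.
\]
Here we bounded the first integral by $\int(\rho_i-\rho_0)^2/\rho_0$. For small $\delta$, the right side is at most $\frac1{10}\log M$.

We conclude with \cite[Theorem 2.5]{Tsy}. It states that if $M+1\ge3$ hypotheses are $2s$-separated and $M^{-1}\sum_{i\ge1}\mathrm{KL}(\PP_i,\PP_0)\le\frac1{10}\log M$, then under one of them any given estimator errs by at least $s$, with probability bounded below by a positive absolute constant. Taking $s=\delta\Psi_T/2$ proves the lower bound. The two-sided statement follows from Theorem \ref{thm:upper}(a) and $\mathcal R^{(1)}_\infty\le\mathcal R^{(p)}_\infty$.
\end{proof}

\end{document}
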